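\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparab}[1]{\medskip\noindent\textbf{#1.} }

\title{Chernoff-Hoeffding Bounds for Markov Chains:\\ Directly from the Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Chernoff-Hoeffding bound of Chung, Lam, Liu and Mitzenmacher for finite Markov chains that need not be reversible. Let $X=\sum_{i=1}^t f_i(V_i)$ be the weight collected by a walk on an ergodic chain with mixing time $T$, where each $f_i$ takes values in $[0,1]$ and has stationary mean $\mu$. We show that each of the events $X\ge(1+\delta)\mu t$ and $X\le(1-\delta)\mu t$ has probability at most $2\exp(-\min\{\delta,\delta^2\}\mu t/(16T))$.

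The proof consists of a geometric series and a one-line induction, and it treats both tails at once. It uses no eigenvalues, no time reversal and no splitting of the walk. The bound holds for every initial distribution, and it remains true when the $f_i$ have different means and when time is continuous.
\end{abstract}

\section{Introduction}

This paper gives a simple proof that the mixing time of a Markov chain controls the large deviations of its random walks. We begin with the setting.

Consider an ergodic chain $M$ on $[n]$ with stationary distribution $\pi$, and a walk $(V_1,\dots,V_t)$ whose first state has distribution $\varphi$. At step $i$ the walk collects the weight $f_i(V_i)$, where $f_i:[n]\to[0,1]$ has mean $\mu$ under $\pi$. Write $X$ for the total. Chung, Lam, Liu and Mitzenmacher~\cite[Theorem~3.1]{CLLM} proved that, if $T$ is the $\eps$-mixing time for some $\eps\le1/8$, then
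\begin{equation}\label{eq:cllm}
\begin{aligned}
\Pr[X\ge(1+\delta)\mu t]&\le c\|\varphi\|_\pi\exp\left(-\min\{\delta,\delta^2\}\mu t/(72T)\right)&&\text{for }\delta\ge0,\\
\Pr[X\le(1-\delta)\mu t]&\le c\|\varphi\|_\pi\exp\left(-\delta^2\mu t/(72T)\right)&&\text{for }0\le\delta\le1.
\end{aligned}
\end{equation}
Here $c$ is a constant and $\|\varphi\|_\pi^2=\sum_x\varphi(x)^2/\pi(x)$. The bound is \emph{multiplicative}: its exponent is linear in $\mu$.

Like the earlier work of Gillman~\cite{Gillman}, Lezaud~\cite{Lezaud} and Healy~\cite{Healy}, their proof goes through the spectral expansion $\lambda$. It has three stages. The walk is split into $T$ interleaved walks on $M^T$, which are recombined by Jensen's inequality. The estimate $\lambda(M^T)\le\sqrt{2\eps}$ is then derived from the reversible case by time reversal. Finally, the moment generating function is bounded by solving a pair of coupled recurrences, once for each tail.

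Several later results offer other routes. Paulin~\cite{Paulin} and Jiang, Sun and Fan~\cite{JSF} prove Bernstein inequalities by spectral perturbation methods. Saks, Srinivasan and Valieva~\cite{SSV} replace the third stage by an estimate of product moments over a random set of times. They keep the splitting, and they quote the bound on $\lambda(M^T)$ from~\cite{CLLM}. (For the upper tail and small $\delta$, the constant in their exponent is better than ours.) Huang and Li~\cite{HL} give an elementary argument whose bound has the product of the standard deviation and the supremum norm in place of the variance; Zhu~\cite{Zhu} recovers the variance through resolvent estimates. Short proofs are known for \emph{additive} bounds, due to Glynn and Ormoneit~\cite{GO}, Rao~\cite{Rao} and Kachaiev~\cite{Kachaiev}. These have $\mu^2$ in the exponent, so they do not give~\eqref{eq:cllm} when $\mu$ is small.

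Our proof needs none of the three stages. We follow a single number $G_i$, the excess weight that the walk is still expected to collect after step $i$. Mixing keeps $G_i$ in an interval of length $O(T)$. We multiply the usual exponential of the partial sum by an \emph{affine} function of $G_i$. Affine functions commute with conditional expectation, so one step of the walk is handled in one line, Eq.~\eqref{eq:step}, and no variance has to be estimated.

The ingredients are classical. The quantity $G_i$ is a finite-horizon solution of Poisson's equation, and the closest earlier argument we know is that of Glynn and Ormoneit~\cite{GO}, who apply Hoeffding's lemma to the associated martingale. Correcting an exponential by a positive function of the current state goes back at least to Donsker and Varadhan~\cite{DV} (see also Cerf~\cite{Cerf}), and first-order corrections built from Poisson's equation are the basis of the perturbed test function method~\cite{Kushner}. Our contribution is the observation that, for nonnegative weights, the first-order correction already gives both multiplicative tails, with no remainder to control. The factor $\|\varphi\|_\pi$ disappears along the way. We claim no priority for that feature: Samson~\cite{Samson} obtained multiplicative bounds without such a factor for uniformly mixing sequences, by transportation of measure.

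\section{Preliminaries}

We use $M$ for both the chain and its transition matrix. For $g:[n]\to\mathbb R$, put
\[
(Mg)(x)=\sum_yM(x,y)g(y),\qquad \pi(g)=\sum_x\pi(x)g(x),\qquad \|g\|_\infty=\max_x|g(x)|.
\]
Since $M$ is stochastic and $\pi$ is stationary, $\|Mg\|_\infty\le\|g\|_\infty$ and $\pi(Mg)=\pi(g)$.

The total variation distance between two distributions is half their $L_1$ distance. The \emph{mixing time} $T(\eps)$ is the least positive integer $k$ for which every row of $M^k$ is within total variation distance $\eps$ of $\pi$. Thus $T=T(\eps)$ with $\eps\le1/8$ satisfies
\begin{equation}\label{eq:mix}
\sum_y\left|M^T(x,y)-\pi(y)\right|\le\frac14\qquad\text{for all }x\in[n].
\end{equation}
This is the only property of $T$ that we use. For a continuous time chain with generator $\Lambda$, the mixing time is defined in the same way from the matrices $e^{s\Lambda}$, $s>0$.

We write $\E_i$ for expectation conditioned on $V_1,\dots,V_i$. In particular $\E_0=\E$.

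\section{Chernoff-Hoeffding Bounds in Discrete Time}

We prove~\eqref{eq:cllm} in the following form.

\begin{theorem}\label{thm:main}
Suppose that $M$ is an ergodic chain on $[n]$ with stationary distribution $\pi$, and that $T=T(\eps)$ for some $\eps\le1/8$. Let $(V_1,\dots,V_t)$ be a walk on $M$ with any initial distribution. Given $f_1,\dots,f_t:[n]\to[0,1]$, put $\mu_i=\pi(f_i)$, $\mu=\frac1t\sum_i\mu_i$ and $X=\sum_if_i(V_i)$. Then
\begin{align*}
\text{1. }\ \Pr[X\ge(1+\delta)\mu t]&\le
\begin{cases}
2\exp\left(-\delta^2\mu t/(16T)\right)&\text{for }0\le\delta\le1,\\
2\exp\left(-\delta\mu t/(16T)\right)&\text{for }\delta>1;
\end{cases}\\
\text{2. }\ \Pr[X\le(1-\delta)\mu t]&\le2\exp\left(-\delta^2\mu t/(16T)\right)\qquad\text{for }0\le\delta\le1.
\end{align*}
\end{theorem}

Three remarks precede the proof.

\myparab{Comparison with the original bound} The Cauchy-Schwarz inequality gives $\|\varphi\|_\pi\ge1$, so Theorem~\ref{thm:main} contains~\eqref{eq:cllm} with $c=2$. It also drops the assumption of equal means, which the authors of~\cite{CLLM} note their method does not seem to remove. Their two-state example shows that the dependence on $T$ is optimal up to a constant factor.

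\myparab{Comparison with Azuma's inequality} Identity~\eqref{eq:tower} below says that $G_i+\sum_{j\le i}(f_j(V_j)-\mu_j)$ is a martingale. Its increments are $O(T)$, so Azuma's inequality gives an exponent of order $\delta^2\mu^2t/T^2$. This falls short by a factor of $\mu/T$. We avoid the loss by keeping $G_i$ out of the exponential.

\myparab{Comparison with spectral bounds} The paper~\cite{CLLM} also gives a new proof of the known bound in terms of $1-\lambda(M)$, which is stronger for some chains, such as walks on expanders. We neither use nor reprove that bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_i=f_i(V_i)$ and $\tau=4T/3$. Define the \emph{expected future excess}
\[
G_i=\sum_{j=i+1}^t\E_i[Y_j-\mu_j]\qquad(0\le i\le t).
\]
Then $G_0$ is a constant, $G_t=0$, and the tower property gives
\begin{equation}\label{eq:tower}
\E_{i-1}[G_i+Y_i]=G_{i-1}+\mu_i\qquad(1\le i\le t).
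\end{equation}
We need two claims, proved in Sections~\ref{sec:excess} and~\ref{sec:mgf}.

\begin{claim}\label{claim:excess}
For $1\le i\le t$, the quantities $G_i$, $G_i+Y_i$, $G_{i-1}$ and $G_{i-1}+\mu_i$ lie in $[-\tau,\tau]$.
\end{claim}

\begin{claim}\label{claim:mgf}
For $\rho>0$, put $b=(\rho-1)/(2\tau)$ and $a=b/\rho$. Then $\E[e^{aX}]\le2e^{b\mu t}$.
\end{claim}

By Claim~\ref{claim:mgf} and Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr\left[aX\ge a\rho^2\mu t\right]\le2e^{(b-a\rho^2)\mu t}=2\exp\left(-\frac{3(\rho-1)^2\mu t}{8T}\right).
\end{equation}
The sign of $a$ is that of $\rho-1$. Hence~\eqref{eq:tail} bounds the upper tail when $\rho=\sqrt{1+\delta}$, and the lower tail when $\rho=\sqrt{1-\delta}$ with $\delta<1$. In both cases $(\rho+1)^2\le2\rho^2+2\le6\max\{1,\delta\}$, so
\[
(\rho-1)^2=\frac{\delta^2}{(\rho+1)^2}\ge\frac{\min\{\delta,\delta^2\}}6.
\]
Substituting in~\eqref{eq:tail} gives the stated bounds. The lower tail at $\delta=1$ follows by letting $\delta\uparrow1$.
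\end{proof}

\subsection{Mixing Time vs.\ Expected Future Excess}\label{sec:excess}

This is the only place where the Markov property and the mixing time enter.

\begin{proof}[Proof of Claim~\ref{claim:excess}]
If $\pi(g)=0$, then~\eqref{eq:mix} gives
\[
|(M^Tg)(x)|=\Big|\sum_y\big(M^T(x,y)-\pi(y)\big)g(y)\Big|\le\tfrac14\|g\|_\infty.
\]
Since $M$ preserves the mean and does not increase the norm, $\|M^kg\|_\infty\le4^{-\lfloor k/T\rfloor}\|g\|_\infty$ for all $k\ge0$. Apply this to $g_j=f_j-\mu_j$, which has mean zero and norm at most $1$. For $i\ge1$ we get
\[
|G_i|=\Big|\sum_{j=i+1}^t(M^{j-i}g_j)(V_i)\Big|\le\sum_{k\ge1}4^{-\lfloor k/T\rfloor}=\tau-1.
\]
So $G_i$, $G_i+Y_i$ and $G_i+Y_i-\mu_i$ lie in $[-\tau,\tau]$. By~\eqref{eq:tower}, $G_{i-1}+\mu_i$ and $G_{i-1}$ are conditional expectations of the last two, and therefore lie there too.
\end{proof}

\subsection{The Moment Generating Function}\label{sec:mgf}

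The following argument is the same for both signs of $a$.

\begin{proof}[Proof of Claim~\ref{claim:mgf}]
Let $\ell(z)=1+b(z+\tau)$ be the affine function with $\ell(-\tau)=1$ and $\ell(\tau)=\rho$. On $[-\tau,\tau]$ it is positive and $\ln\ell$ is concave, so the slope $b/\ell$ of $\ln\ell$ decreases from $b$ to $a$. Hence
\[
e^{ay}\ell(z)\le\ell(z+y)\le e^{by}\ell(z)\qquad\text{whenever }-\tau\le z\le z+y\le\tau.
\]
By Claim~\ref{claim:excess} we may use this with $(z,y)=(G_i,Y_i)$ and with $(z,y)=(G_{i-1},\mu_i)$. Since $\ell$ is affine, \eqref{eq:tower} then gives
\begin{equation}\label{eq:step}
\E_{i-1}\big[e^{aY_i}\ell(G_i)\big]\ \le\ \E_{i-1}\big[\ell(G_i+Y_i)\big]\ =\ \ell(G_{i-1}+\mu_i)\ \le\ e^{b\mu_i}\ell(G_{i-1}).
\end{equation}
Multiply by $e^{a(Y_1+\dots+Y_{i-1})}$, take expectations, and chain the resulting inequalities for $i=1,\dots,t$. As $G_t=0$, we obtain
\[
\ell(0)\,\E[e^{aX}]\le e^{b\mu t}\,\ell(G_0).
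\]
The claim follows because $\ell(G_0)\le1+\rho=2\ell(0)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Continuous Time}

The continuous time theorem of~\cite{CLLM} follows too, with the same improvements. Appendix~\ref{app:cont} contains the deduction.

\begin{theorem}\label{thm:cont}
Let $(v_s)_{s\ge0}$ be an ergodic continuous time chain on $[n]$, $n\ge2$, with generator $\Lambda$, stationary distribution $\pi$ and any initial distribution. Let $T=T(\eps)$ with $\eps\le1/8$, and let $f_s:[n]\to[0,1]$ be measurable in $s$. Then the bounds of Theorem~\ref{thm:main} hold for $X=\int_0^tf_s(v_s)\,ds$ and $\mu=\frac1t\int_0^t\pi(f_s)\,ds$.
\end{theorem}

\appendix

\section{Proof of the Continuous Time Bound}\label{app:cont}

We discretize time as in~\cite{Lezaud,CLLM}. Averaging over the offset of the grid avoids any continuity assumption on $s\mapsto f_s$.

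\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Fix $\rho>0$ and a positive integer $N$, and put $h=t/N$. The distance to $\pi$ does not increase with time, so the chain $e^{h\Lambda}$ satisfies~\eqref{eq:mix} with $T_h=\lceil T/h\rceil$ in place of $T$. For $u\in[0,h)$ let
\[
X_u=\sum_{i=0}^{N-1}f_{u+ih}(v_{u+ih}),\qquad m_u=\sum_{i=0}^{N-1}\pi(f_{u+ih}).
\]
Claim~\ref{claim:mgf}, applied to the walk $(v_u,v_{u+h},\dots,v_{u+(N-1)h})$, gives
\[
\E\exp\left(\frac{3(\rho-1)}{8T_h}\Big(\frac{X_u}\rho-m_u\Big)\right)\le2.
\]
The averages of $X_u$ and $m_u$ over $u\in[0,h)$ are $X/h$ and $\mu t/h$. Jensen's inequality therefore yields
\[
\E\exp\left(\frac{3(\rho-1)}{8hT_h}\Big(\frac X\rho-\mu t\Big)\right)\le2.
\]
Let $N\to\infty$. Then $hT_h\to T$, and since $0\le X\le t$, bounded convergence gives the conclusion of Claim~\ref{claim:mgf} for $X$. The tail bounds follow from~\eqref{eq:tail} as before.
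\end{proof}

\end{document}
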